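# On the click times of Muller's ratchet between its slow and fast regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Haigh's model of Muller's ratchet. In each generation, each of $N$ asexual individuals acquires a Poisson($\lambda$) number of mutations, and each mutation multiplies fitness by $1-s$. The ratchet clicks when the least loaded class is lost. We let $\theta=\lambda/s\to\infty$ and $s\to0$, and determine the click rate throughout the region where $Nse^{-\theta}$ lies between a negative power of $\theta$ and a multiple of $\log\theta$. If $Nse^{-\theta}=\theta^{-a+o(1)}$ with $a>0$, the clicks become periodic, and the period is an explicit piecewise linear function of $a$. When $2a$ is not an integer, we also compute the mean time between clicks up to $o(1/s)$. If $Nse^{-\theta}$ is of order $\log\theta$, the clicks converge to a renewal process governed by a stochastic delay equation.

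**Keywords:** Muller's ratchet, Wright–Fisher model, time scales, extinction time, Lyapunov functions, stable laws.

## 1. Introduction

An asexual population cannot recover its best genotype once chance has removed it. Finding the rate of these losses in the model of Haigh [11] is a long-standing problem of population genetics; see Etheridge, Pfaffelhuber and Wakolbinger [6].

Two regimes are understood heuristically. When $Nse^{-\theta}$ is large, the population equilibrates between clicks and a click is a rare fluctuation [11, 16]. When it is extremely small, the population moves as a nearly continuous travelling wave [18, 19]. We study the region in between, where neither description applies. An approximate treatment of part of this region is due to Gessler [9].

Our results can be described as follows. The relevant time scale is $L\approx s^{-1}\log\theta$, the delay with which the mean fitness reacts to the best class. Each click enlarges the best class by a factor of about $\theta$, and this gain wears off over $L$ generations. If $Nse^{-\theta}\approx\theta^{-a}$ with $a>0$, the click times $Ly_k$ therefore satisfy
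$$\sum_{j<k}\big(1-(y_k-y_j)\big)^+\approx a .$$
Our first result proves this relation and deduces that the clicks are periodic (Theorem 3.1). The second gives the next term of the mean period, which comes from a one-sided stable law (Theorem 3.2). The third treats the window in which the time between clicks remains random (Theorem 3.3).

Part of our strategy parallels the work of Chazottes, Collet and Méléard [3] on multitype birth-and-death processes. In the absence of reversibility, they use Lyapunov estimates, uniform in the initial state, to bring the process into a small region. There they compare it with a simpler process. We show in the same spirit that the ratchet comes down from wide profiles and enters a regime in which only the best class is random. We then compare that class with Feller's diffusion. The theorems of [3] do not apply here, since there are infinitely many types and the profile need not approach a fixed point.

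For the diffusion version of the model, it is known that clicks occur in finite time [1] and that there is a quasi-stationary regime between them [15]. A small-noise approximation is developed in [12]. Click rates have been computed for the tournament ratchet, whose best class is autonomous [10, 13]. The authors of [13] record that the asymptotics of the rate in the classical model has resisted rigorous solution. We know of no earlier derivation of the formulas in Theorems 3.1 and 3.2.

Several ingredients come from earlier work. The deterministic dynamics is solved in [14, 6]. The reduction to a single random class with delayed feedback was proposed by Neher and Shraiman [16], and the saw-tooth motion of that class is described in [18]. For beneficial mutations, piecewise linear limits on a logarithmic scale appear in [5], and stable laws at the edge of the wave appear in [4, 2].

Section 2 defines the model and Section 3 states the results. Section 4 collects general estimates. Sections 5 to 7 prove the theorems from one structural lemma, which is established in Section 8.

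## 2. Setting and standing assumptions

### 2.1 The model

The *load* of an individual is its number of mutations. Let $X_t$ be the empirical distribution of the $N$ loads in generation $t$, and let $(\mathcal F_t)$ be the natural filtration. Given $\mathcal F_t$, the next loads are $N$ independent copies of $J+\Pi$. Here $\mathbb P(J=j)$ is proportional to $X_t(j)(1-s)^j$, and $\Pi$ is an independent Poisson($\lambda$) variable. Put
$$q=1-s=e^{-\sigma},\qquad \theta=\frac\lambda s,\qquad n_*=Ne^{-\theta},\qquad L=\frac{\log\theta}{\sigma},\qquad \kappa=\frac{n_*}{L}.$$
Thus $q^L=1/\theta$. All limits are taken along a sequence of parameters such that
$$\theta\to\infty,\qquad s\to0,\tag{H1}$$
$$\kappa\text{ is bounded, and }\kappa=\theta^{-a+o(1)}\text{ for some }a\in[0,\infty).\tag{H2}$$
There is no condition on how fast $s$ tends to $0$, so diffusion scalings are included. Note that $Ns=e^\theta\theta^{-a+o(1)}$ and that $L':=\lceil L\log^2\theta\rceil=o(N)$.

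Positive constants $c,C$ may change from line to line. Inequalities are asserted far enough along the sequence.

### 2.2 An example

Suppose that $\theta=\log(N\lambda)\to\infty$ and $s\to0$. This is the line $\gamma=1$ of [6], at which the rule of thumb proposed there ends. Then $n_*s=1/\theta$, so $a=1$. We also have $a=1$ if $N\to\infty$ while $\lambda$ and Haigh's number $n_*$ stay fixed.

### 2.3 The click process and its basic properties

Let $\ell_t$ and $m_t$ be the minimal and the mean load. The click times are $T_{-1}=0$ and $T_k=\min\{t:\ell_t>k\}$. Selection lowers the load stochastically. Hence $m_t-\lambda t$ is a supermartingale, and $\mathbb E[X_t\mid X_0]$ is stochastically smaller than $X_0*\mathrm{Poisson}(\lambda t)$.

**Proposition 2.1.** *The Markov chains $(X_t(\ell_t+\cdot))_t$ and $(X_{T_{k-1}}(k+\cdot))_k$ have unique invariant laws $\pi$ and $\pi^0$, and $\mathbb E_\pi m_0<\infty$. From every initial state, $\ell_t/t$ converges almost surely to*
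$$R=\mathbb E_\pi\ell_1=\mathbb E_\pi(m_1-m_0)=1/\mathbb E_{\pi^0}T_0 .$$

*Proof.* In each generation, with conditional probability at least $(\lambda e^{-\lambda}/N)^N$, all offspring have load $\ell_t+1$. Both chains then return to $\delta_0$. The durations of the resulting cycles have geometric tails, so the number of mutations in a cycle has all moments. The renewal-reward theorem gives the claims. ∎

## 3. Statements of the main results

Hypotheses (H1) and (H2) are assumed throughout.

**Notation.** Unless another initial state is specified, $X_0$ has law $\pi^0$. The sequence $(T_k-T_{k-1})_{k\ge0}$ is then stationary with mean $1/R$.

**Theorem 3.1.** *Let $a>0$ and*
$$\rho(a)=\max_{d\in\{1,2,\dots\}}\frac{2(d-a)}{d(d+1)} .$$
*For every $\varepsilon>0$ there is $c>0$ such that $\mathbb P(|T_0/L-\rho(a)|>\varepsilon)\le\theta^{-c}$. Moreover*
$$R\sim\frac{s}{\rho(a)\log\theta}.$$

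The maximum is attained at $d=\lfloor2a\rfloor+1$. The function $\rho$ interpolates linearly the values $1/(2a+1)$ at the points $a\in\frac12\mathbb Z_+$. On the line $\theta=\log(N\lambda)$ we obtain
$$R\sim\frac{3\lambda}{\log(N\lambda)\,\log\log(N\lambda)}.$$

Away from the corners of $\rho$ there is a sharper formula. We write $\gamma_E$ for Euler's constant.

**Theorem 3.2.** *Suppose that $2a\notin\mathbb Z$, and let $d=\lfloor2a\rfloor+1$. Then*
$$\frac\sigma R=\frac{2}{d(d+1)}\log\big(c_d\,Ns\,\theta^de^{-\theta}\big)+o(1),\qquad
c_d=\frac{2e^{\gamma_E}}{(d+1)^{d-1}}\left(\frac{\Gamma(\frac1{d+1})}{\Gamma(\frac d{d+1})}\right)^{d+1}.$$

For $0<a<1/2$ this reads $\sigma/R=\log(2N\lambda)-\theta+\gamma_E+o(1)$.

For the last result, let $\xi$ be Feller's diffusion $d\xi=\sqrt\xi\,dB$ with $\xi(0)=1$. Given $\kappa_0>0$, put $\mathcal Z=1$ on $[-1,0]$ and define, one unit interval at a time,
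$$\mathcal Q(x)=\frac1{\kappa_0}\int_0^x\mathcal Z(y-1)\,dy,\qquad \mathcal Z(x)=\xi(\mathcal Q(x)).\tag{3.1}$$
Then $\mathcal Z$ is a weak solution of $d\mathcal Z(x)=\sqrt{\mathcal Z(x)\mathcal Z(x-1)/\kappa_0}\,dB(x)$. Let $\zeta$ be its first zero. If $\kappa_0=0$, put $\zeta=0$.

**Theorem 3.3.** *Suppose that $a=0$ and $\kappa\to\kappa_0\in[0,\infty)$. The variables $(T_k-T_{k-1})/L$ converge, in finite-dimensional distributions, to independent copies of $1+\zeta$. Moreover $\mathbb E\zeta<\infty$ and*
$$R\sim\frac{s}{(1+\mathbb E\zeta)\log\theta}.$$

**Remark 3.1.** Any sequence satisfying (H1) and $\theta^{-C}\le\kappa\le C$ has a subsequence covered by Theorem 3.1 or Theorem 3.3. The rate is therefore determined to first order in this whole region. We make no claim outside it, nor about the second term when $2a$ is an integer.

## 4. Some preparatory results

### 4.1 Sampling noise and binomial chains

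**Lemma 4.1.** *Suppose that, given $\mathcal F_t$, $\chi_{t+1}$ is a sum of $N$ independent $[0,1]$-valued variables divided by its mean $\mu_t$. For $0<\delta\le1/2$ and $v>0$,*
$$\mathbb P\Big(\exists t:\ |\chi_1\cdots\chi_t-1|>\delta,\ \sum_{i<t}\mu_i^{-1}\le v\Big)\le2e^{-\delta^2/(9v)}.$$

*Proof.* Reveal the summands one at a time. Stop after the first generation with deviation above $\delta$, or before the sum would exceed $v$. This gives a martingale with increments bounded by $b=2v$ and predictable quadratic variation at most $w=4v$. Freedman's inequality [8] bounds the probability of a deviation $\delta$ by $2\exp(-\delta^2/(2w+2b\delta/3))$. ∎

We call $U_t=w_tn_t$ a *binomial chain* if $w_t>0$ is predictable and $n_{t+1}$ is Binomial$(N,p_t)$ given $\mathcal F_t$. We write $\hat U_t=\mathbb E[U_{t+1}\mid\mathcal F_t]$ and call $Q_t=w_1+\dots+w_t$ the *clock*.

If $U$ is a martingale, a step has conditional variance $w_{t+1}U_t(1-p_t)$. If also $U_0=1$, Doob's inequality gives, for $\delta\le1$,
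$$\mathbb P(\exists t:\ |U_t-1|>\delta,\ Q_t\le x)\le2x/\delta^2.\tag{4.1}$$

**Lemma 4.2.** *If a binomial chain is a martingale with $U_0=z$, then*
$$\mathbb P(\exists t\le L':\ U_t>0,\ Q_t\ge x)\le1-e^{-8z/x}+\frac{4zL'}{Nx}\le\frac{9z}x.$$

*Proof.* Let $Q'$ be the clock in which only steps with $p_t\le1/2$ are counted. The other steps have $w_{t+1}\le2U_t/N$. Hence $\mathbb P(Q_{L'}-Q'_{L'}\ge x/2)\le4zL'/(Nx)$, where clocks are stopped at extinction.

For $p_t\le1/2$ and $b\in(0,\infty]$,
$$\mathbb E[e^{-bU_{t+1}}\mid\mathcal F_t]\ge\Big(\frac{1+e^{-bw_{t+1}}}2\Big)^{2Np_t}\ge\exp\Big(-\frac{U_t}{1/b+w_{t+1}/4}\Big).$$
The first inequality is concavity of the logarithm. The second follows by integrating $2/(e^y+1)\le(1+y/4)^{-2}$.

Using Jensen's inequality at the other steps, we see that $\exp(-4U_t/(x/2-Q'_t)^+)$, with $0/0=0$, is a $[0,1]$-valued submartingale. It starts from $e^{-8z/x}$ and vanishes if $U>0$ when $Q'$ reaches $x/2$. Optional stopping concludes the proof. ∎

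The next lemma uses a Lyapunov function to show that an upward drift cannot keep a chain small and positive for long.

**Lemma 4.3.** *There are absolute constants $B_0,C$ with the following property. Let $B\ge B_0$ and $g\ge1/B$. The first time at which one of the conditions*
$$0<U_t\le\hat U_t\le\min(e^gU_t,B),\qquad p_t\le\tfrac12,\qquad w_t,w_{t+1}\in[1,\sqrt B]$$
*fails has mean at most $CB\log(2\min(g,1)B)$.*

*Proof.* Let $f(x)=x\log(\bar gx)$, where $\bar g=\min(1,1000g)$. Suppose that the conditions hold at time $t$, and write $n=n_{t+1}$ and $\mu=Np_t$. Conditionally on $\mathcal F_t$,
$$\mathbb E\,n\log\frac n\mu\ge\mathbb E\frac{(n-\mu)^2}{2(n+\mu)}\ge\frac{(\mathbb E|n-\mu|)^2}{4\mu}\ge\frac{\min(1,\mu)}{128}.$$
The last step is Hölder's inequality, since the variance is at least $\mu/2$ and the fourth central moment is at most $\mu+3\mu^2$. As $w_{t+1}\ge1$ and $\hat U_t\ge1$, we get $\mathbb E[f(U_{t+1})\mid\mathcal F_t]\ge f(\hat U_t)+1/128$.

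If $\bar g=1$, then $f(\hat U_t)\ge f(U_t)$. Otherwise, by convexity,
$$f(\hat U_t)-f(U_t)\ge-2gU_t\log^-(\bar gU_t)\ge-1/1000 .$$
Replacing $f$ by $\min(f,f(2B))$ costs at most $\mathbb E[U_{t+1}^2;U_{t+1}>2B\mid\mathcal F_t]$. By Chernoff's bound this is below $1/1000$ if $B_0$ is large.

The truncated function therefore has drift at least $1/200$. Its range lies in $[-B,2B\log(2\bar gB)]$, and optional stopping gives the result. ∎

**Lemma 4.4.** *Consider martingale binomial chains with $U_0=1$ and extinction time $T$. Suppose that $\mathbb P(T\le L')\to1$ and that, for each $x$, $\max\{w_t:1\le t\le T,\ Q_{t-1}\le x\}\to0$ in probability. Put $\tilde U=U_t$ on $[Q_t,Q_{t+1})$ and $\tilde U=0$ after $Q_T$. Then $(\tilde U,Q_T)$ converges in law, for the uniform topology, to $\xi$ and its extinction time.*

*Proof.* We use [7, Theorem 7.4.1] in the following form. Martingales $\tilde U$ started from $1$ converge to $\xi$ if, after localization, their maximal jumps vanish in $L^2$, the maximal jumps of $\langle\tilde U\rangle$ vanish in $L^1$, and $\langle\tilde U\rangle-\int_0^\cdot\tilde U\to0$ locally uniformly in probability.

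Here $\tilde U$ is a martingale because the clock is predictable. We may stop it before $w$ exceeds a suitable null sequence. A step has variance $w_{t+1}U_t-U_t^2/N$ and fourth moment at most $3w_{t+1}^2U_t^2+w_{t+1}^3U_t$. Since $L'=o(N)$, the three conditions hold.

Once $U\le z$, Lemma 4.2 and Doob's inequality show that, with probability $1-O(\sqrt z)-o(1)$, the chain stays below $\sqrt z$ and dies within clock time $\sqrt z+o(1)$. This gives the joint convergence. ∎

### 4.2 Generating functions

Let $n_t^k$ be the number of individuals of load at most $k$. For $r\in\{t,t+1,\dots,\infty\}$ and $u=q^{r-t}$, define
$$D^k_t=\prod_{i<t}\Big(e^\lambda\sum_jX_i(j)q^{j-k}\Big),\qquad M_t^k(r)=D_t^k\,e^{\theta(1-u)}\sum_jX_t(j)\,u^{(j-k)^+},$$
with $0^0=1$. The process $D^k$ is predictable, and
$$M_t^k(t)=D_t^k,\qquad V_t^k:=M_t^k(\infty)=D_t^kn_t^k/n_*.$$
In particular $V^k$ is a binomial chain.

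Put $K(u)=(1-u)e^{-\theta u}$. Let $\nu$ be the probability on $\{1,2,\dots\}$ with distribution function $i\mapsto K(q^i)$. After division by $L$, it converges to the point mass at $1$.

**Lemma 4.5.** *For $r>t$ we have $\mathbb E[M_{t+1}^k(r)\mid\mathcal F_t]=M_t^k(r)+b_t^k(r)$, where $b^k_t$ is nondecreasing in $r$. With $u=q^{r-t-1}$,*
$$K(u)\,b_t^k(\infty)\le b_t^k(r)\le e^{-\theta qu}\,b_t^k(\infty),\qquad b_t^k(\infty)\ge\lambda D_t^kn_t^{k-1}/n_* .\tag{4.2}$$
*Moreover, for finite $r$,*
$$M_t^k(r)=V_t^kK(q^{r-t})+q^rM_t^{k+1}(r).\tag{4.3}$$
*If $\ell_t\ge k$, then $b_t^k=0$ and $q^rb_t^{k+1}(r)=V_t^k\nu(r-t)$.*

*Proof.* A direct computation gives
$$b_t^k(r)=D_t^ke^{\lambda+\theta(1-u)}\sum_{i\ge1}X_t(k-i)P_i(u),\qquad P_i(u)=\mathbb E\big[q^{-i}u^{(\Pi-i)^+}-u^\Pi\big].$$
Separating the cases $\Pi=0$, $1\le\Pi\le i$ and $\Pi>i$ gives $P_i(u)\ge(1-u)P_i(0)$ and $P_i(0)\ge\lambda e^{-\lambda}$. The inequality $(j+1)\mathbb P(\Pi=i+j+1)\le\lambda\mathbb P(\Pi=i+j)$ gives $P_i'\le\lambda P_i$. This proves monotonicity and (4.2).

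Identity (4.3) follows from $u^{(j-k)^+}=(1-u)\mathbf 1_{j\le k}+u\cdot u^{(j-k-1)^+}$. The last assertion follows by taking conditional expectations in (4.3) at time $t+1$. ∎

### 4.3 A uniform bound on the time to the next click

**Lemma 4.6.** *From every initial state, $\mathbb P(T_0>xL)\le Ce^{-cx}$ for all $x\ge0$. In particular $R\ge c/L$.*

*Proof.* By the Markov property it suffices to show that $\mathbb P(T_0\le2L)\ge c$. We take $k=0$ and omit it. Each $M_t(r)$ is then a martingale.

The ratio $V_t/M_t(r)$ is a supermartingale. To see this, let $H_1,\dots,H_N$ be the sampled loads and $Y=\sum_{i\ge2}u^{H_i}$. By symmetry,
$$\mathbb E\frac{\sum_i\mathbf 1_{H_i=0}}{\sum_iu^{H_i}}=N\,\mathbb P(H_1=0)\,\mathbb E\frac1{1+Y},\qquad 1=N\,\mathbb E\frac{u^{H_1}}{u^{H_1}+Y}\ge N\,\mathbb Eu^{H_1}\,\mathbb E\frac1{1+Y}.$$
So the mean of the ratio is at most the ratio of the means. For $r\ge L$ its initial value is at most $e^{\theta q^r}\le e$.

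Let $t_1=\lceil L\rceil$, let $I$ consist of the next $\lfloor L/2\rfloor$ integers, and put $\Sigma_t=\sum_{r\in I}M_{t\wedge r}(r)$. By the Markov and Cauchy–Schwarz inequalities, $\Sigma_{t_1}\ge|I|V_{t_1}/6$ with probability at least $1/2$. We condition on such a state.

For $t\ge t_1$, each individual of generation $t+1$ contributes at most $D_{t+1}e^{-\sqrt\theta}/\kappa$ to $\Sigma_{t+1}$. The step of the martingale $\Sigma$ thus has variance at most $\Sigma_tD_{t+1}e^{-\sqrt\theta}/\kappa$. Also $\sum_{t_1<i\le t+1}D_i\le\Sigma_t$. The total variance until $\Sigma$ doubles is therefore $o(\Sigma_{t_1}^2)$.

It follows that, with probability $1-o(1)$, the clock $\sum_{r\in I}D_r/n_*$ of $V$ is at least $V_{t_1}/(25\kappa)$. By Lemma 4.2, a click has occurred by the end of $I$ with probability at least $e^{-200\kappa}-o(1)$. ∎

## 5. Proof of Theorem 3.1

### 5.1 Plan of the proof

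We describe what happens between two clicks, and then iterate. When $T_k>T_{k-1}$, define for $t,r\ge T_{k-1}$
$$A_k=V^k_{T_{k-1}},\qquad Z_t^k=V_t^k/A_k,\qquad F_k(r)=M^k_{T_{k-1}}(r)/A_k,$$
$$\Psi_k(r)=F_k(r)+\sum_{i=T_{k-1}}^{r-1}(Z_i^k-1)\,\nu(r-i).$$
The process $Z^k$ is a martingale binomial chain started from $1$, with weights $w_t=D_t^k/(A_kn_*)$.

We write $x\simeq y$ for $x=(1+O(\theta^{-1/30}))y$. Fix $c_0>0$ with $(a+1)(e^{2c_0}-1)<1/40$, and put $h=\lfloor c_0/\sigma\rfloor$ and $k_0=\lceil\theta^{13}\rceil$.

The first lemma says that only the randomness of the best class matters. Its proof is postponed to Section 8.

**Lemma 5.1.** *There is an event $\mathcal E$ of probability $1-O(1/\theta)$ on which the following holds for $k_0\le k<2k_0$.*

1. *$h<T_k-T_{k-1}\le L'$, and $Z_t^k\simeq1$ for $T_{k-1}\le t\le T_{k-1}+h$.*
2. *For $T_{k-1}\le r\le r'\le\infty$ and $u=q^{r-T_{k-1}}$,*
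$$K(u)\le F_k(r)\le2F_k(r'),\qquad|F_k(r)-1|\le C\theta u .$$
3. *$D_r^k\simeq A_k\Psi_k(r)$ for $T_{k-1}\le r\le T_k$, and $q^rA_{k+1}F_{k+1}(r)\simeq A_k\Psi_k(r)$ for $r\ge T_k$.*

Fix a small $\eta>0$. In the following definition, time is counted from $T_{k-1}$ and the index $k$ is dropped. Thus $Z$ has clock $Q$ and extinction time $T$. Let $\tau\le T$ be the first time at which $Z_t<q^{5\eta(t+L)}$. We call click $k$ *good* if:

- (G1) $\sup Z\le\theta^\eta$;
- (G2) $|Z_t-1|\le\theta^{-\eta/3}$ whenever $Q_t\le\theta^{-\eta}$;
- (G3) $Q_{T-1}\le\theta^\eta$ and $Q_{T-1}-Q_\tau\le\theta^\eta Z_\tau$.

By Doob's inequality, (4.1) and Lemma 4.2, the probability that $\mathcal E$ holds and a given click $k\in[k_0,2k_0)$ is not good is $O(\theta^{-\eta/3})$.

**Lemma 5.2.** *Fix $H\ge1$. Suppose that $\mathcal E$ holds, that click $k\in[k_0,2k_0)$ is good, and that $T_k-T_{k-1}\le HL$. Then, for $r\ge T_k$,*
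$$\frac{A_{k+1}}{A_k}=\theta^{1+O(H\eta)}q^{-T_k},\qquad F_{k+1}(r)=\theta^{O(H\eta)}F_k(r)\,q^{(T_k+L-r)^+}.\tag{5.1}$$
*If $a>2\eta$, the duration bound holds automatically with $H=2$, and*
$$F_k(T_k-h)\le\theta^{-a+O(\eta)},\qquad F_k(T_k)\ge\theta^{-a-O(\eta)}.\tag{5.2}$$

### 5.2 Proof of Lemma 5.2

We count time from $T_{k-1}$. Then
$$\Psi(r)=\big[F(r)-K(q^r)\big]+\sum_{i\ge0}Z_i\,\nu(r-i),$$
and both terms are nonnegative. From (G1), Lemma 5.1(2) and $1-K(u)\le2\theta u$, we get
$$\Psi(r)\le C\theta^\eta F(r)\min(1,\theta q^{r-T}).\tag{5.3}$$
Here we used that $F(r)\ge1/3$ for $r\ge L$.

For $r\ge t$ and $u=q^{r-t}$, the definition of $K$ gives
$$\sum_{i=t}^{t+h-1}\nu(r-i)\ge cK(u)\min(1,\theta u).$$
Taking $t=0$ and using Lemma 5.1(1), we obtain
$$\Psi(r)\ge cF(r)\qquad(r\le L+h).\tag{5.4}$$
For larger $r$ we take $t=\min(\lfloor r-L\rfloor,\tau-h)\ge0$ and use the definition of $\tau$. Altogether, for all $r$,
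$$\Psi(r)\ge c\,q^{5\eta\min(r,\tau+L)}F(r)\min(1,\theta q^{r-\tau}).\tag{5.5}$$

By (G2), (5.3) and Lemma 5.1,
$$\theta^{-\eta}\le Q_\tau\le C\theta^\eta L'F(\tau)/n_* .\tag{5.6}$$
If $T>\tau+h$, then (5.5) and (5.6) give
$$Q_{T-1}-Q_\tau\ge c\,h\,q^{5\eta\tau}F(\tau)/n_*\ge\theta^{-2\eta-o(1)}q^{5\eta\tau}.$$
But (G3) bounds the left side by $\theta^{-4\eta}q^{5\eta\tau}$. Hence $T\le\tau+h$, and
$$\Psi(r)=\theta^{O(H\eta)}F(r)\min(1,\theta q^{r-T}).$$
We insert this in Lemma 5.1(3). Letting $r\to\infty$ gives the first formula of (5.1), and the second follows.

Suppose now that $a>2\eta$. If $T>L+h+1$, then (5.4) gives $Q_{T-1}\ge ch/n_*=\theta^{a+o(1)}$, contradicting (G3). So $T\le L+h+1$. Then (5.4) gives $chF(T-h)/n_*\le Q_{T-1}\le\theta^\eta$. Together with (5.6), this proves (5.2). ∎

### 5.3 End of the proof

Put $y_k=T_k/L$, $J_0=\lceil2a\rceil+1$ and $J=3J_0$. We work on $\mathcal E$ and suppose that a run of consecutive clicks in $[k_0,2k_0)$ is good. The length of the run depends only on $a$ and $\eta$, so this has probability $1-O(\theta^{-\eta/3})$. The constants in $O(\eta)$ below depend only on $a$.

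Iterating (5.1) gives, for $r\ge T_{k-1}$ and $j\le J$,
$$F_k(r)=\theta^{O(\eta)}F_{k-j}(r)\,\theta^{-\sum_{i=1}^j(y_{k-i}+1-r/L)^+}.$$
Take $j=J_0$ and $r=T_k$. Since $F_{k-j}\le2$, (5.2) shows that the sum is at most $a+O(\eta)$. Hence $y_k-y_{k-J_0}>1/2$.

Further along the run we thus have $T_{k-1}\ge T_{k-J-1}+L$, so that $F_{k-J}(r)\ge1/3$. Therefore
$$F_k(r)=\theta^{O(\eta)-\sum_{i=1}^J(y_{k-i}+1-r/L)^+}\qquad(r\ge T_{k-1}).\tag{5.7}$$
Now (5.2) gives $\sum_{i=1}^J(y_{k-i}+1-y_k)^+=a+O(\eta)$. The left side is the maximum of the partial sums of $y_{k-i}+1-y_k$. Since $a>0$, it follows that
$$y_k=\max_{1\le d\le J}\frac1d\Big(d-a+\sum_{i=1}^dy_{k-i}\Big)+O(\eta).\tag{5.8}$$

Let $\delta_k=y_k-y_{k-1}\in[0,2]$. Subtracting two consecutive instances of (5.8) shows that $\delta_k$ lies, up to $O(\eta)$, between two averages $d^{-1}\sum_{i\le d}\delta_{k-i}$. So, up to $O(\eta)$, it is a convex combination of the preceding $J$ gaps in which $\delta_{k-1}$ has weight at least $1/J$.

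Consequently each of $\delta_{k+1},\dots,\delta_{k+J}$ is, up to $O(\eta)$, a convex combination of $\delta_{k-J+1},\dots,\delta_k$ in which $\delta_k$ has weight at least $J^{-J}$. Every $J$ steps, the oscillation of $J$ consecutive gaps is thus multiplied by at most $1-J^{-J}$, up to an additive $O(\eta)$.

If the run is long enough, this oscillation becomes $O(\eta)$. Then (5.8) reads
$$\max_{d\le J}\Big(\frac{d-a}d-\frac{d+1}2\,\delta_k\Big)=O(\eta),$$
that is,
$$\delta_k=\rho(a)+O(\eta).\tag{5.9}$$
Stationarity gives the first assertion of the theorem. The second follows because $T_0/L$ is uniformly integrable by Lemma 4.6. ∎

## 6. Proof of Theorem 3.2

Write $\rho=\rho(a)$. Since $d-1<2a<d$, we can fix $\varepsilon>0$ such that
$$d\rho+4\varepsilon<1<(d+1)\rho-4\varepsilon .$$
Take $\eta$ much smaller than $\varepsilon$, and $k=2k_0-1$. Let $\mathcal G$ be the event that $\mathcal E$ holds and that a run of clicks ending with $k$ is good. We take the run long enough for (5.7) and (5.9) to hold at the indices $k-d,\dots,k$. Then $\mathbb P(\mathcal G^c)\le\theta^{-c}$.

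Define $t_i$ by $A_{i+1}=\theta e^{t_i}A_i$, and put
$$\bar t=\frac1d\Big(\log(\sigma n_*\theta^d)+\sum_{i=1}^dt_{k-i}\Big).\tag{6.1}$$
On $\mathcal G$, (5.1) and (5.9) give
$$t_i=\sigma T_i+O(\eta\log\theta),\qquad\bar t=\sigma(T_{k-1}+\rho L)+O(\eta\log\theta).\tag{6.2}$$

**Lemma 6.1.** *The variables $(t_k-\bar t)\mathbf 1_{\mathcal G}$ are uniformly integrable. They converge in law to $\log W$, where*
$$W=\int_{-\infty}^\infty e^x\,\xi(e^{dx}/d)\,\mathrm dx .$$

*Proof.* Let $I$ be the set of integers within $\varepsilon L$ of $T_{k-1}+\rho L$, and put $j=k-d$. On $\mathcal G$ we have $T_k\in I$, and every $r\in I$ satisfies
$$T_{j-1}+(1+2\varepsilon)L\le r\le T_j+(1-2\varepsilon)L .$$

We first compute the weights of $Z^k$ on $I$. By (5.3) and (5.7), the clock of $Z^j$ at time $T_j-\varepsilon L$ is at most $\theta^{-\varepsilon+O(\eta)}$. By (G2), $Z^j=1+o(1)$ up to that time. In $\Psi_j(r)$, the later times have total $\nu$-weight at most $\exp(-\theta^\varepsilon)$. Also $F_j(r)=1+o(1)$ by Lemma 5.1(2). Hence $\Psi_j=1+o(1)$ uniformly on $I$.

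For $j<i\le k$, the whole sum in $\Psi_i(r)$ has weight at most $\exp(-\theta^\varepsilon)$, while $F_i\ge\theta^{-J-1}$ by (5.7). Hence $\Psi_i\sim F_i$ on $I$. Applying Lemma 5.1(3) repeatedly gives $F_k(r)\sim q^{-dr}A_j/A_k$. The weights of $Z^k$ therefore satisfy
$$w_r\sim\sigma e^{d(\sigma r-\bar t)}\qquad(r\in I,\ r\le T_k).$$
The times before $I$ contribute at most $CLF_k(\min I)/n_*\le\theta^{-c}$ to the clock. Thus, uniformly for these $r$,
$$Q_r=(1+o(1))\,e^{d(\sigma r-\bar t)}/d+O(\theta^{-c}).\tag{6.3}$$

Next let $r\to\infty$ in Lemma 5.1(3). Since $\nu(i)/q^{i-1}\to(\theta+1)s$ as $i\to\infty$, we find
$$e^{t_k-\bar t}=(1+o(1))\,\sigma\sum_{i\ge T_{k-1}}Z_i^k\,e^{\sigma i-\bar t}+O(e^{\sigma T_{k-1}-\bar t}),$$
where the last term is nonnegative and tends to $0$. Lemma 4.4, (6.3) and dominated convergence show that this converges in law to $W$.

It remains to prove uniform integrability. On $\mathcal G$,
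$$e^{t_k-\bar t}\le C\,e^{\sigma T_k-\bar t}\sup Z^k .$$
We have $\mathbb P(\mathcal G,\ \sup Z^k>e^x)\le e^{-x}$. By (6.3) and Lemma 4.2, $\mathbb P(\mathcal G,\ \sigma T_k-\bar t>x)\le Ce^{-x}$. This controls the upper tail.

For the lower tail, (6.2) lets us restrict to $0\le x\le\frac\varepsilon4\log\theta$. If $Z^k\ge1/2$ up to time $(\bar t-x)/\sigma$, then $t_k-\bar t\ge-x-C$. By (4.1) and (6.3), this fails on $\mathcal G$ with probability at most $C(e^{-x}+\theta^{-c})$. Integrating over $x$ gives the claim. ∎

To finish, put $\Delta_i=t_i-\sigma T_i$ when this is defined and at most $\log\theta$ in absolute value, and $\Delta_i=0$ otherwise. We have
$$e^{t_i-\sigma T_i}=\frac{D^i_{T_i}\,n^{i+1}_{T_i}}{\theta\,D^i_{T_{i-1}}\,n^i_{T_{i-1}}}.$$
This depends only on the recentred path between the two clicks, so $(\Delta_i)$ is stationary. Consequently
$$Y=\sigma T_k+\Delta_k-\frac1d\sum_{i=1}^d(\sigma T_{k-i}+\Delta_{k-i})$$
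has mean exactly $(d+1)\sigma/(2R)$.

By Lemma 4.6, $\mathbb EY^2\le C\log^2\theta$, so $\mathbb E[Y;\mathcal G^c]\to0$. On $\mathcal G$ we have $Y=d^{-1}\log(\sigma n_*\theta^d)+t_k-\bar t$. Therefore
$$\frac{(d+1)\sigma}{2R}=\frac1d\log(\sigma n_*\theta^d)+\mathbb E\log W+o(1).$$
Appendix A shows that $d\,\mathbb E\log W=\log c_d$. Since $\sigma\sim s$, the theorem follows. ∎

## 7. Proof of Theorem 3.3

By stationarity it suffices to consider a bounded number of consecutive indices $k>k_0$. We count time from $T_{k-1}$ and drop the index $k$.

Fix $\varepsilon\in(0,1/4)$. Apply (5.1) to click $k-1$, choosing first $H$ large (Lemma 4.6) and then $\eta$ small. With probability tending to one,
$$F(r)\le\theta^{-\varepsilon/2}\quad\text{for }r\le(1-\varepsilon)L .$$
By Lemma 5.1, $F\le2$, and $F=1+o(1)$ beyond $(1+\varepsilon)L$. Also $\Psi\le F\sup Z$, and $\sup Z$ is tight. Since $\kappa=\theta^{o(1)}$, the clock accumulated by time $(1-\varepsilon)L$ tends to $0$. By (4.1), $Z=1+o(1)$ up to that time, in probability.

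Put $\bar Q_t=n_*^{-1}\sum_{r=1}^t\Psi(r)$ for all $t$. On $\mathcal E$ we have $Q_t\simeq\bar Q_t$ for $t\le T$. Summing the definition of $\Psi$ gives
$$\kappa\bar Q_t=\frac1L\sum_{r=1}^tF(r)+\frac1L\sum_{i<t}(Z_i-1)K(q^{t-i}).$$
Hence, in probability and locally uniformly in $x$,
$$\kappa\,\bar Q_{\lfloor xL\rfloor}=\int_0^{(x-1)^+}Z_{\lfloor yL\rfloor}\,dy+o(1).\tag{7.1}$$

If $\kappa_0=0$, then $\bar Q_{\lfloor(1+\varepsilon)L\rfloor}\to\infty$. Lemma 4.2 then gives $T/L\to1$ in probability.

If $\kappa_0>0$, the weights are at most $C\sup Z/(\kappa L)$, so Lemma 4.4 applies. By Skorokhod's representation we may suppose that $Z_t=\xi(\bar Q_t)+o(1)$ uniformly in $t$, and that $\bar Q_T$ tends to the extinction time of $\xi$.

Comparing (7.1) with (3.1) on successive unit intervals gives $\bar Q_{\lfloor xL\rfloor}\to\mathcal Q((x-1)^+)$ locally uniformly. Since $T/L$ is tight, $\zeta$ is finite. Since $\mathcal Q$ is strictly increasing on $[0,\zeta+1]$, we conclude that $T/L\to1+\zeta$.

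The argument is unchanged if we condition on events of $\mathcal F_{T_{k-1}}$ whose probabilities stay bounded below. This gives the independence of the limits. Lemma 4.6 gives $\mathbb E\zeta<\infty$ and the convergence of the means. ∎

## 8. Proof of Lemma 5.1

We first show that the profile comes down from large widths.

**Sublemma 8.1.** *We have $\mathbb E_\pi m_0\le C\theta^2$ and $\mathbb P_{\pi^0}(m_0>\theta^{12})\le\theta^{-2}$.*

*Proof.* Let $\mu_t$ be the mean load after selection, and write the mean fitness as $q^{\bar m_t}$. Jensen's inequality gives $\mu_t\le\bar m_t\le m_t$. Put $t_0=\lceil\theta/s\rceil$ and
$$G=\ell_{t_0}+\sum_{t<t_0}(m_t-\mu_t).$$
By Proposition 2.1, $\mathbb E_\pi G=Rt_0+(\lambda-R)t_0\le2\theta^2$. It suffices to prove that $\mathbb EG\ge m_0/1000$ from every state with $\ell_0=0$ and $m_0\ge20\theta^2$. Suppose that this fails for such a state.

Write $m_t=m_0+\lambda t-\sum_{i<t}(m_i-\mu_i)+\mathcal N_t$, where $\mathcal N$ is a martingale. Apply the inequality $x^2e^{-x}\le(1+x^-)\,x(1-e^{-x})$ with $x=\sigma(j-\bar m_t)$, and sum against $X_t$. This bounds the variance of the load after selection by $(m_t-\mu_t)(1/\sigma+m_t)$.

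Until $m$ exceeds $2m_0$, the total variance of $\mathcal N$ is thus at most $N^{-1}(\lambda t_0+(1/\sigma+2m_0)m_0)=o(m_0^2)$. With probability at least $0.9$, both $G$ and $\max_{t\le t_0}|\mathcal N_t|$ are at most $m_0/10$. In that case, for all $t<t_0$,
$$\ell_t\le m_0/10,\qquad0.7\,m_0\le\bar m_t\le1.2\,m_0.\tag{8.1}$$

Let $U_t=n_t^{\lfloor m_0/10\rfloor}$ and $g=1.2\,\sigma m_0$. Under (8.1), $U_t>0$ and $e^{g/3}\le\hat U_t/U_t\le e^g$. Let $B=C_1(1+1/g)$, with $C_1$ a large constant. By Lemma 4.3, after a mean time $O(B)=o(t_0)$, either (8.1) fails or $\hat U>B$.

In the second case, Lemma 4.1 shows that, with probability at least $0.9$, $\hat U$ is at least $Be^{gi/3}/2$ after $i$ further steps, as long as (8.1) holds. This exceeds $N$ within $1+3g^{-1}\log(2Ng)=o(t_0)$ steps. So (8.1) holds throughout with probability at most $0.1+o(1)$, a contradiction.

For the second claim, let $t=\lceil\theta^5L\rceil$ and $E=\{\max_{i\le t}m_i>\theta^{12}\}$. The two properties stated at the start of Section 2.3 give
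$$\mathbb P_\pi(E)\le2\theta^{-5},\qquad\mathbb E_\pi(\ell_t-2\lambda t)^+\le\mathbb E_\pi m_0+1 .$$
Counting clicks in successive blocks of length $t$ and using the ergodic theorem, we get
$$Rt\,\mathbb P_{\pi^0}(m_0>\theta^{12})\le\mathbb E_\pi[\ell_t;E]\le4\lambda t\theta^{-5}+C\theta^2 .$$
Since $R\ge c/L$, the claim follows. ∎

Let $t_*=\lceil\theta^{14}L\rceil$. By Sublemma 8.1, Lemma 4.6 and the supermartingale property of $m_t-\lambda t$, the following holds with probability $1-O(1/\theta)$:
$$m_0\le\theta^{12},\quad\max_{t\le t_*}m_t\le\theta^{20},\quad T_{2k_0}\le t_*/2,\quad\max_{k\le2k_0}(T_k-T_{k-1})\le L'.\tag{8.2}$$
We work on this event, with $k\in[k_0,2k_0]$. We call an event *negligible* if its probability is at most $\exp(-\theta^c)$. Put
$$\Lambda=\theta^{1/10}/s,\qquad S_k=\min\{t:\mathbb E[n^k_{t+1}\mid\mathcal F_t]<\Lambda\}.$$
The next sublemma says that $M^k$ is essentially free of noise until $S_k$.

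**Sublemma 8.2.** *Outside a negligible event, the following holds for all such $k$. If $t_0\le t\le S_k\wedge t_*$, $t-t_0\le L'$ and $t\le r\le r'\le\infty$, then*
$$M_t^k(r)\simeq M^k_{t_0}(r)+\sum_{i=t_0}^{t-1}b_i^k(r),\tag{8.3}$$
$$M_t^k(r)\le2M_t^k(r'),\qquad|M_t^k(r)-V_t^k|\le C\theta q^{r-t}V_t^k.\tag{8.4}$$
*Moreover $n_t^k\simeq\mathbb E[n_t^k\mid\mathcal F_{t-1}]\ge\Lambda$ if $t\ge1$.*

*Proof.* We omit $k$. Write $M_{i+1}(r)=(M_i(r)+b_i(r))\chi_{i+1}$. For $i<S_k$, the factor $\chi_{i+1}$ is as in Lemma 4.1, with $\mu_i\ge\Lambda$.

Let $r$ range over the grid formed by $\infty$ and the multiples of $\lceil\theta^{-21}/\sigma\rceil$ up to $2t_*$. Apply Lemma 4.1 on the intervals $[jL',(j+2)L']$, with $\delta=\theta^{-1/30}$ and $v=2L'/\Lambda$. The number of triples $(k,r,j)$ is polynomial in $\theta$. So, outside a negligible event, every product of at most $L'$ consecutive factors is $\simeq1$. This proves (8.3) on the grid. The case $r=\infty$ also gives the last assertion.

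By (8.2), a unit change of $r$ in $\log M_t(r)$, or of $t$ in $\log D_t$, has an effect of at most $3\sigma\theta^{20}$. Also $n_t/N\ge e^{-2\theta}$, so $M_t(r)\simeq V_t$ from the last finite grid point on.

Let $r$ lie strictly between neighbouring grid points $r^-$ and $r^+$. Since $b_i$ is nondecreasing, comparison with $r^+$ bounds the right side of (8.3) above by a quantity $\simeq M_t(r)$. For the lower bound there are three cases.

- If $r^-\ge t$, compare with $r^-$.
- If $t_0\le r^-<t$, use (8.3) for $M_{r^-}(r^-)=D_{r^-}\simeq M_t(r)$.
- If $r^-<t_0$, use $M_{t_0}(r)\simeq D_{t_0}\simeq M_t(r)$.

This proves (8.3) for all $r$.

The first inequality of (8.4) implies the second. Indeed $e^{\theta u}M_t(r)$ is a convex increasing function of $u=q^{r-t}$. It equals $V_t$ at $0$ and is at most $2eV_t$ at $q^{\lceil L\rceil}$. For larger $u$ the second inequality is immediate.

We prove the first inequality by induction on $t$, using (8.3) with $t_0=(t-\lceil2L\rceil)^+$. We have
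$$M_{t_0}(r)\simeq V_{t_0}\exp(-\theta q^{r-t_0})\qquad\text{if }t_0=0\text{ or }r-t_0\ge2L.\tag{8.5}$$
For $t_0=0$ this holds because $n_0^k\ge(1-1/\theta)N$. Otherwise it follows from (8.4) at time $t_0$. Thus $M_t(\cdot)$ is $\simeq$ a nondecreasing function, with constants that do not depend on $t$. ∎

We now show that all loads below $k$ have disappeared before this approximation breaks down.

**Sublemma 8.3.** *Outside a negligible event, $S_k\ge T_{k-1}+h$ for all $k\in[k_0,2k_0]$.*

*Proof.* By (8.2) we may assume that $S=S_k\le t_*$. We omit the index $k$ on $M,V,D,b$.

*Step 1: $D$ is nearly constant just before $S$.* The definition of $S$ gives
$$M_S(S+1)+b_S(S+1)=D_{S+1}>\frac{n_*}\Lambda\big(V_S+b_S(\infty)\big).$$
Here $n_*/\Lambda=\theta^{-a-1/10+o(1)}$. By (4.2), it follows that $M_S(S+1)\ge n_*V_S/\Lambda$.

Expand $M_S(S+1)$ by (8.3), with $t_0=(S-\lceil3L\rceil)^+$. By (8.5), the initial term can be treated as an extra term of index $i=t_0-1$, which also obeys the two-sided bound in (4.2). With this convention, $\sum_ib_i(\infty)\simeq V_S$.

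Put $u_i=q^{S-i}$. The terms with $\theta u_i>(a+1)\log\theta$ contribute at most $2\theta^{-q(a+1)}V_S=o(n_*V_S/\Lambda)$. The remaining terms have $i\le S-L/2$, which shows in particular that $S>2h$. For these terms and $S-2h\le r\le S$, (4.2) and the choice of $c_0$ give
$$b_i(r)\ge\tfrac12\exp\big(-\theta u_i(q^{-2h-1}-q)\big)\,b_i(S+1)\ge\theta^{-1/30}b_i(S+1).$$
Applying (8.3) to $D_r=M_r(r)$, we obtain the lower bound in
$$\theta^{-1/20}\,\frac{V_S}\Lambda\le\frac{D_r}{n_*}\le\frac{3V_S}\Lambda\qquad(S-2h\le r\le S).\tag{8.6}$$
The upper bound follows from $D_r/n_*=V_r/n_r^k$ and Sublemma 8.2.

*Step 2: survivors of lower load would have to stay rare.* Suppose that $T_{k-1}>S-h$. Let $h'=\lfloor h/2\rfloor$, and choose a multiple $t_1$ of $h'$ with $I=[t_1,t_1+h']\subset[S-2h,S-h]$. Consider the binomial chain
$$U_t=w_tn_t^{k-1},\qquad w_t=3\theta^{1/20}D_t/D_{t_1}.$$
It is proportional to $q^{-t}V_t^{k-1}$, so $\hat U_t\ge U_t$. Also $\hat U_t\le e^{\lambda+\sigma k}U_t\le e^gU_t$, where $g=\sigma\theta^{14}$.

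By (8.6), $n_r^k\le2\theta^{1/20}\Lambda=o(N)$ on $[S-2h,S]$. By (4.2) and (8.3), $\sum_{t\in I}\lambda D_tn_t^{k-1}/n_*\le2V_S$. Hence, on $I$,
$$U_t>0,\qquad p_t\le\tfrac12,\qquad w_t,w_{t+1}\in[1,9\theta^{1/10}],\qquad\sum_{t\in I}U_t\le6\,\theta^{-4/5}s^{-2}.\tag{8.7}$$

*Step 3: for fixed $k$ and $t_1$, the event (8.7) is negligible.* Since $U_t\ge1$ on this event, it is empty unless $1/s\ge c\theta^{4/5}$. Assume this, and put $B=\theta^{-1/5}/s$. Then $\sqrt B\ge9\theta^{1/10}$.

Start from any time of $I$. By Lemma 4.3, with probability at least $3/4$, within $CB\log\theta$ steps either a condition in (8.7) fails or $\hat U>B$. In the latter case apply Lemma 4.1. With probability at least $3/4$, either a condition fails or $U\ge B/2$ during the next $\lfloor\theta^{-1/5}B\rfloor$ steps. That contributes at least $\theta^{-3/5}s^{-2}/3$ to the sum, which violates (8.7).

So each block of $\lceil\theta^{-1/10}/s\rceil$ steps violates (8.7) with conditional probability at least $1/2$. The interval $I$ contains at least $c\theta^{1/10}$ such blocks. Finally, there are only polynomially many pairs $(k,t_1)$. ∎

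*Proof of Lemma 5.1.* Let $\mathcal E$ be the event on which (8.2) and the conclusions of Sublemmas 8.2 and 8.3 hold.

After $T_{k-1}$ we have $b^k=0$. So (8.3) with $r=\infty$, together with Sublemma 8.3 and (8.2), gives item 1. Item 2 follows from (4.3) and from (8.4) at time $T_{k-1}$.

For item 3, note that $T_k\le S_{k+1}$. Apply (8.3) at level $k+1$, with $t_0=T_{k-1}$ and $t=r\wedge T_k$, and multiply by $q^r$. By Lemma 4.5 the right side becomes $A_k\Psi_k(r)$. The left side is $D_r^k$ if $r\le T_k$, and $q^rA_{k+1}F_{k+1}(r)$ if $r\ge T_k$. ∎

## Appendix A. The law of $W$

We follow the Sturm–Liouville method of Pitman and Yor [17]. A change of variable gives
$$W=\int_0^\infty\xi(x)\,\omega(x)\,\mathrm dx,\qquad\omega(x)=(d\cdot x)^{1/d-1}.$$
For $\mu>0$, let $\phi$ be the positive decreasing solution of $\phi''=\frac\mu2\omega\phi$ with $\phi(0)=1$. By Itô's formula,
$$\exp\Big(2\frac{\phi'(x)}{\phi(x)}\xi(x)-\mu\int_0^x\omega\xi\Big)$$
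is a bounded martingale. Since $\xi$ is absorbed almost surely, $\mathbb Ee^{-\mu W}=e^{2\phi'(0)}$.

Put $\alpha=d/(d+1)$ and $b^2=\frac\mu2d^{1/d-1}$. Then $\phi$ is a multiple of $\sqrt x\,\mathrm K_\alpha(2\alpha bx^{1/(2\alpha)})$, where $\mathrm K_\alpha$ is the modified Bessel function of the second kind. Its expansion at $0$ gives
$$\phi'(0)=-\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}(\alpha b)^{2\alpha}.$$
Thus $W$ is a positive stable variable:
$$\mathbb Ee^{-\mu W}=e^{-\beta\mu^\alpha},\qquad\beta^{d+1}=\frac2{(d+1)^{d-1}}\Big(\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}\Big)^{d+1}.$$
If $E$ is an independent standard exponential variable, then $E/W$ has the law of $(E/\beta)^{1/\alpha}$. Taking logarithms and using $\mathbb E\log E=-\gamma_E$, we obtain
$$d\,\mathbb E\log W=(d+1)\log\beta+\gamma_E=\log c_d .$$
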